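\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ab}{ab}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\heading[1]{\medskip\noindent{\bf #1}}

\title{Alexander Ideals of K\"ahler Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Alexander strata of a K\"ahler group are finite unions of torsion
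translates of subtori. This describes the radicals of the Alexander
ideals, and Hironaka asked about the ideals themselves. We show that
the strata determine them: each Alexander ideal consists of all
functions that vanish to prescribed orders along the strata. It is
therefore an intersection of explicit powers of binomial primes. The
same formula holds in every cohomological degree, for every abelian
covering of a compact K\"ahler manifold, and for all products of such
ideals. The proof finds a linear free resolution as a direct summand
of a Fock space. As an application, we determine exactly which ideals
occur for the K\"ahler groups in a family studied by Hironaka.
\end{abstract}

\noindent
{\bf A.M.S. classification.} Primary: 14F35, 32J27. Secondary: 13C40, 13D02.

\section{Introduction}

Let $\Gamma$ be a group with a finite presentation on $r$ generators.
Fox calculus attaches to the presentation a matrix of regular functions
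on the character variety $\wh\Gamma=\Hom(\Gamma,\C^*)$. The minors of
size $r-i$ generate the {\it Alexander ideal}
$E_i(\Gamma)\subset\C[\ab(\Gamma)]$, whose zero set is the
{\it Alexander stratum} $V_i(\Gamma)$. Suppose that $\Gamma$ is
K\"ahler, that is, the fundamental group of a compact K\"ahler manifold
$X$. Hironaka's binomial criterion \cite[Corollary 4.3.3]{Hi} says that
every component of $V_i(\Gamma)$ is then defined by binomials. As she
remarks after proving it, this concerns only the radical of
$E_i(\Gamma)$, and she leaves the ideal itself for further study. We
prove that
\begin{equation}\label{eq:group}
E_i(\Gamma)=\{\,f\ :\ f \mbox{ vanishes to order at least } j+1
\mbox{ along } V_{i+j}(\Gamma),\mbox{ for all } j\ge0\,\}.
\end{equation}
Nothing is special here about the first cohomology. Let $\delta^i$ be
any differential in the equivariant cochain complex of any abelian
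covering of $X$. We prove that its ideal of $k\times k$ minors is
\begin{equation}\label{eq:all}
I_k(\delta^i)=\bigcap_\rho\m_\rho^{\,k-\rank\delta^i(\rho)},
\end{equation}
where $\m_\rho$ is the maximal ideal of the character $\rho$ (Theorem
\ref{thm:main}). The left side is contained in the right for any
matrix whatever. So for a compact K\"ahler manifold these ideals are as
large as the Betti numbers of its rank one local systems allow.

The underlying sets are well understood through the work of Green and
Lazarsfeld \cite{GL}, Arapura \cite{Ar}, Simpson \cite{Si2}, Campana
\cite{Cam}, Delzant \cite{De} and Wang \cite{Wa}, and we use their
structure theorem. Less was known about the ideals. Dimca, Papadima and
Suciu \cite{DPS2} and Budur and Wang \cite{BW} identified their germs
with ideals of minors of cup product matrices. Our task is to compute
those. Earlier results also treat the greatest common divisor of $E_1$
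\cite{DPS1}, and the monodromy of infinite cyclic coverings \cite{BLW}.
A different scheme structure in degree one, defined by annihilators,
is studied in \cite{AFRS}.

In section 2 we set up notation and define a class of modules over an
exterior algebra, which we call admissible. The definition abstracts
formality and the decomposition theorem.

In section 3 we show that the minors of the matrices of an admissible
module, suitably homogenized, generate an ideal with a linear
resolution. The closest algebraic precedents are the theorems of Conca
and Herzog on products of linear ideals \cite{CH} and of Burity,
Toh\v{a}neanu and Xie on $a$-fold products of linear forms \cite{BTX}.
These are ideals of minors for the simplest admissible modules. The
Fock space that we use is the standard oscillator representation
\cite{Ho}; Lie superalgebras were applied to determinantal ideals by
Akin and Weyman \cite{AW}. We split off its unwanted summands with
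Higman's relative trace \cite{Hig}. The use of positivity to obtain the
splitting follows an idea of de Cataldo and Migliorini \cite{dCM}.

In section 4 we return to K\"ahler manifolds. We show in 4.1 that their
twisted cohomology is admissible, and in 4.2 we prove (\ref{eq:all}).
In 4.3 we deduce (\ref{eq:group}), show that it fails for
quasi-projective groups, and put Hironaka's obstruction
\cite[Proposition 4.3.4]{Hi} in its sharp form.

\section{Alexander Ideals and Linear Complexes}

\subsection{Notation.}

For a matrix $\phi$ we write $I_k(\phi)$ for the ideal of its
$k\times k$ minors. For $k\le0$, both $I_k(\phi)$ and the $k$th power
of an ideal mean the unit ideal.

Let $X$ be a connected finite CW complex with fundamental group
$\Gamma$, and let $\Gamma\to G$ be an epimorphism onto an abelian
group. The ring $\Lambda=\C[G]$ is the coordinate ring of the algebraic
subgroup $\wh G\subset\wh\Gamma$. The cellular cochains of $X$ with
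coefficients in the tautological local system form a complex
$(C^\bullet,\delta^\bullet)$ of finite free $\Lambda$-modules. Its
value at $\rho\in\wh G$ computes $H^*(X,\C_\rho)$.

If $X$ has one vertex and $G=\ab(\Gamma)$, then $\delta^1$ is the
transposed Alexander matrix of a presentation of $\Gamma$
\cite[2.5]{Hi}. Thus $E_i(\Gamma)=I_{r-i}(\delta^1)$. This Fitting
ideal does not depend on the presentation. The number
$$
z(\rho)=r-\rank\delta^1(\rho)
$$
is the dimension of the space of crossed homomorphisms
$\Gamma\to\C_\rho$, and $V_i(\Gamma)=\{\rho: z(\rho)>i\}$.

As in \cite{Hi}, a {\it rational plane} is a torsion translate $T$ of a
connected algebraic subgroup. Its ideal $\p_T$ is a prime generated by
binomials $g-\zeta$, with $g\in G$ and $\zeta$ a root of unity.

\begin{lemma}\label{lem:easy}
For every matrix $\Delta$ over $\Lambda$ and every $\rho\in\wh G$, we
have $I_k(\Delta)\subset\m_\rho^{k-\rank\Delta(\rho)}$.
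\end{lemma}

\begin{proof}
After constant row operations, all but $\rank\Delta(\rho)$ of the rows
vanish at $\rho$.
\end{proof}

Over a local ring, a bounded above complex of finite free modules is
the direct sum of a contractible complex and a complex whose
differentials have entries in the maximal ideal. We call the latter
the {\it minimal model}. Up to isomorphism it depends only on the
quasi-isomorphism class of the complex.

\subsection{Modules over an exterior algebra.}

Let $V$ be a finite dimensional complex vector space. Let
$S=\Sym V^*$, let $\m$ be its homogeneous maximal ideal, and let
$\wh S$ be its completion at $\m$. A {\it $V$-module} is a graded
vector space $P$ with operators $d_v$ of degree one, linear in
$v\in V$, such that $d_v^2=0$. We require each $P^j$ to be finite
dimensional, and zero for $j\gg0$. We write $P_q=P^{-q}$. Brackets
always denote supercommutators, so that $[d_v,d_{v'}]=0$.

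Letting $\xi\in V\otimes V^*$ be the tautological vector, we obtain a
complex
$$
K(P)=(P\otimes S,\ d_\xi)
$$
whose differentials are matrices of linear forms. We call them the
{\it matrices of $P$}. For $w\in V$ let $H(P,w)$ be the cohomology of
$(P,d_w)$. It is a $V$-module under the induced operators $\bar d_v$.
The completion of $K(P)$ at $w$ is
$$
\wh K_w(P)=(P\otimes\wh S,\ d_w+d_\xi).
$$
Its minimal model has terms $H(P,w)\otimes\wh S$, and the linear part
of its differential is $\bar d_\xi$. We say that $P$ is
{\it linear at $w$} if this minimal model is isomorphic to
$\wh K_0(P')$ for some $V$-module $P'$. Comparing linear parts shows
that then $P'\cong H(P,w)$.

\begin{lemma}\label{lem:summand}
If $P$ is linear at $w$, so is every direct summand of $P$.
\end{lemma}

\begin{proof}
The minimal model of the summand is the image of an idempotent
endomorphism $\pi$ of $\wh K_0(P')$. The constant term $\pi_0$ of $\pi$
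is an idempotent commuting with $d_\xi$. The chain map
$\pi_0\pi+(1-\pi_0)(1-\pi)$ is congruent to $1$ modulo $\m$, so it is
an automorphism. It carries the image of $\pi$ onto
$\wh K_0(\pi_0P')$.
\end{proof}

The next lemma is a standard feature of the
Bernstein--Gelfand--Gelfand correspondence.

\begin{lemma}\label{lem:torsion}
Let $y_1,\dots,y_c$ be a basis of $V$, with $c\ge1$. Let $M$ be a
$V$-module with $M_q=0$ for $q<0$. Put $T_q=H_q(K(M))$ for $q>0$, and
let $T_0$ be the torsion submodule of $H_0(K(M))$. If all $T_q$ have
finite length and some $T_q$ is nonzero, then
$d_{y_1}\cdots d_{y_c}\ne0$ on $M$.
\end{lemma}

\begin{proof}
Grade $K=K(M)$ so that $K_q$ is generated in degree $q$. The local
cohomology $H^a_\m(H_q(K))$ vanishes unless $a=0$ or $q=0$, and
$H^a_\m(K_q)$ vanishes unless $a=c$. The two hypercohomology spectral
sequences therefore identify $T_q$ with a subquotient of
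$H^c_\m(K_{q+c})$. This module lives in degrees $\le q$, while $K_q$
lives in degrees $\ge q$. So each $T_q$ is concentrated in degree $q$.

Choose a cycle $0\ne z\in M_q$ whose class lies in $T_q$. We extend
$1\mapsto z$ to a graded chain map from the Koszul complex,
$$
\textstyle\bigwedge^jV^*\otimes S(-q-j)\longrightarrow K_{q+j},
\qquad 0\le j\le c .
$$
Suppose it is defined up to $j$. The boundary of a generator of the
next term maps to a cycle of degree $q+j+1$ whose class lies in
$T_{q+j}$. That class is zero, so the map extends. We obtain linear
maps $\bigwedge^jV^*\to M_{q+j}$ which turn contraction with $v$ into
$d_v$. Hence $z$ is in the image of $d_{y_1}\cdots d_{y_c}$.
\end{proof}

\subsection{Admissible modules.}

For a $V$-module $P$ and $w\in V$, put
$$
L_w=\{\,v\in V\ :\ \bar d_v=0\mbox{ on }H(P,w)\,\}.
$$
This is a subspace containing $w$. A finite dimensional $V$-module $P$
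is {\it admissible} if the following hold for every $w\in V$.
\begin{description}
\item[(A)] $P$ is linear at $w$.
\item[(B)] As an $L_w$-module, $P=\bigoplus_\alpha P_\alpha\otimes
M_\alpha$, where the $M_\alpha$ are graded vector spaces and the
$P_\alpha$ are $L_w$-modules with $H(P_\alpha,w)$ concentrated in
degree zero. Moreover, for all $v\in V$, the operator $\bar d_v$ on
$H(P,w)=\bigoplus_\alpha H^0(P_\alpha,w)\otimes M_\alpha$ lies in the
algebra
$$
R_w=\prod_\alpha 1\otimes\End(M_\alpha).
$$
\end{description}
Both conditions are trivially true at $w$ if $H(P,w)=0$.

The {\it cone} of $P$ is the $(V\oplus\C)$-module $P\oplus eP$, where
$e$ has degree one and
$$
d_{(v,t)}(u+eu')=d_vu+e(tu-d_vu').
$$

\begin{lemma}\label{lem:closure}
Admissibility is preserved by shifts of the grading, finite direct
sums, pullback along linear maps $V'\to V$, and cones.
\end{lemma}

\begin{proof}
For the first three operations (A) is clear. For (B) we shift the
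$M_\alpha$, restrict the decompositions to the intersection of the
spaces $L_w$, or pull the decomposition back to the preimage of $L_w$.

The cone is exact at $(w,t)$ unless $t=0$ and $H(P,w)\ne0$. In that
case its completed complex is the tensor product of $\wh K_w(P)$ with
the Koszul complex of $t$, which gives (A). Its cohomology is the cone
of $H(P,w)$, so $L_{(w,0)}=L_w\oplus0$, and (B) holds with
$M_\alpha\oplus eM_\alpha$ in place of $M_\alpha$.
\end{proof}

\section{Fock spaces and ideals of minors.}

\subsection{The Fock space of a complex.}

Let $Q$ be a finite dimensional graded vector space, with a homogeneous
basis $u_l$ of degrees $j_l$. Let $z_l=u_l$ if $j_l\le0$, and let $z_l$
be the dual basis vector if $j_l>0$. Thus $z_l$ has degree $-|j_l|$.
Declare $z_l$ to be an odd variable when $j_l$ is even, and an even
variable when $j_l$ is odd. The {\it Fock space} $\Phi(Q)$ is the free
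supercommutative algebra on the $z_l$. It has finite dimensional
graded pieces, and
\begin{equation}\label{eq:low}
\textstyle
\Phi(Q)_q=0\ \ (q<0),\qquad \Phi(Q)_0=\bigwedge Q^0,\qquad
\Phi(Q)_1=\bigwedge Q^0\otimes\bigl(Q^{-1}\oplus(Q^1)^*\bigr).
\end{equation}
With $\partial_l=\partial/\partial z_l$, define operators
$$
(a_l,b_l)=(z_l,\partial_l)\quad\mbox{if }j_l\le0,\qquad
(a_l,b_l)=((-1)^{j_l}\partial_l,z_l)\quad\mbox{if }j_l>0 .
$$
They satisfy $[b_k,a_l]=\delta_{kl}$ and $[a_k,a_l]=[b_k,b_l]=0$. For a
homogeneous $T\in\End(Q)$ with $Tu_l=\sum_kT_{kl}u_k$, put
$$
\wt T=\sum_{k,l}T_{kl}\,a_kb_l .
$$
This operator has the same degree and parity as $T$, and the relations
give
\begin{equation}\label{eq:bracket}
[\wt T,\wt{T'}]=\wt{[T,T']}.
\end{equation}
The construction does not depend on the basis, and it works equally
for graded free $\wh S$-modules. It takes direct sums to tensor
products. By (\ref{eq:bracket}), if $Q$ is a $V$-module then so is
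$\Phi(Q)$, with operators $\wt d_v$.

\begin{lemma}\label{lem:fock}
Let $Q$ be a finite dimensional $V$-module, let $w\in V$, and let
$H=H(Q,w)$.
\begin{description}
\item[\rm(1)] There is an isomorphism $H(\Phi(Q),w)\cong\Phi(H)$. In
particular, if $H=0$ then $H(\Phi(Q),w)$ is a line in degree zero.
\item[\rm(2)] If $[d_w,T]=0$ and $T$ induces $U$ on $H$, then $\wt T$
induces $\wt U$ on $\Phi(H)$.
\item[\rm(3)] If $Q$ is linear at $w$, so is $\Phi(Q)$.
\end{description}
\end{lemma}

\begin{proof}
Write $(Q,d_w)=H\oplus A$, where $A$ is a sum of two-term complexes
$u\mapsto u'$ in degrees $j,j+1$. The Fock space of such a complex has
two variables $z,z'$, one even and one odd. Its differential is
$z'\partial_z$ if $j<0$, is $\pm z\partial_{z'}$ if $j>0$, and is
$-\partial_{z'}\partial_z$ if $j=0$. The cohomology is spanned by $1$
in the first two cases and by $z$ in the third. So it is always a line
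in degree zero, and (1) follows from
$\Phi(Q)=\Phi(H)\otimes\Phi(A)$.

In (2) we can write $T=(U\oplus0)+[d_w,h]$ for some $h$. Now apply
(\ref{eq:bracket}).

In (3), the complex $\wh K_w(Q)$ is isomorphic to
$\wh K_0(H)\oplus(A\otimes\wh S,d_w)$. Taking Fock spaces over $\wh S$
gives $\wh K_w(\Phi(Q))\cong\wh K_0(\Phi(H))\otimes(\Phi(A),\wt d_w)$,
whose minimal model is $\wh K_0(\Phi(H))$.
\end{proof}

\begin{lemma}\label{lem:adjoint}
Let $H$ have a Hermitian inner product for which the $H^j$ are
orthogonal. Then $\Phi(H)$ has a positive definite Hermitian inner
product, with orthogonal graded pieces, such that
$(\wt U)^*=\pm\wt{U^*}$ for every $U\in\Hom(H^j,H^{j'})\subset\End(H)$.
\end{lemma}

\begin{proof}
Take the basis orthonormal, and use the standard inner product in
which multiplication by $z_l$ is adjoint to $\partial_l$. Then
$a_l^*=\epsilon_lb_l$, where the sign $\epsilon_l$ depends only on
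$j_l$. Hence $(a_kb_l)^*=\epsilon_k\epsilon_l\,a_lb_k$.
\end{proof}

\subsection{A linear resolution.}

In this subsection $Q$ is an admissible $V$-module, and $L_w$ and $R_w$
refer to $Q$. We write simply $v$ for the action of $v\in V$ on
$\Phi(Q)$ and on its subquotients. The main step turns information at
one point $w$ into a global splitting.

\begin{proposition}\label{prop:split}
Let $C$ be a direct summand of the $V$-module $\Phi(Q)$, and let
$w\in V$. Let $y_1,\dots,y_c$ be a basis of a complement to $L_w$, with
$c\ge1$. Suppose that $\gamma=y_1\cdots y_c$ is nonzero on $H(C,w)$.
Then $C$ has a nonzero direct summand $C'$ such that $H(C',v)=0$ for
all $v\notin L_w$.
\end{proposition}

\begin{proof}
Let $H=H(Q,w)$. Choose a nonzero homogeneous element
$z\in\gamma H(C,w)\subset\Phi(H)$.

Let $\mathcal B$ be the algebra of operators on $\Phi(Q)$ generated by
the $\wt T$, for homogeneous $T$ with $[d_x,T]=0$ for all $x\in L_w$.
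Its homogeneous elements supercommute with $L_w$. In particular
$\mathcal B$ acts on $H(\Phi(Q),w)=\Phi(H)$; let $\bar{\mathcal B}$ be
its image. By (B), each homogeneous $U\in R_w$ is induced by such a
$T$: let $\End(M_\alpha)$ act on $P_\alpha\otimes M_\alpha$ with the
Koszul sign. So $\wt U\in\bar{\mathcal B}$, by Lemma \ref{lem:fock}(2).

Choose inner products on the spaces $H^0(P_\alpha,w)$ and $M^j_\alpha$,
and give $H$ the resulting inner product. Then $R_w$ is closed under
adjoints, and it is spanned by maps $H^j\to H^{j'}$. By Lemma
\ref{lem:adjoint}, the space $\{\wt U:U\in R_w\}$ is closed under
adjoints. It contains $y_1,\dots,y_c$, by (B). Therefore both $\gamma$
and $\gamma^*$ lie in $\bar{\mathcal B}$.

In the degree of $z$, the operator $\gamma\gamma^*$ is invertible on
the image of $\gamma$. So $\gamma\gamma^*p(\gamma\gamma^*)z=z$ for
some polynomial $p$. Lift $\gamma^*p(\gamma\gamma^*)$ to an element of
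$\mathcal B$ of degree $-c$, restrict it to $C$, and compose with the
projection onto $C$. We obtain an operator $\psi$ on $C$ which
supercommutes with $L_w$ and satisfies $\gamma\psi z=z$ in $H(C,w)$.

Now form the relative trace
$$
\theta=[y_1,[y_2,\dots,[y_c,\psi]\dots]],
$$
an operator of degree zero on $C$. The operations $[v,\cdot\,]$
anticommute and have square zero. So $\theta$ commutes with $L_w$ and
with every $y_k$, and it is an endomorphism of the $V$-module $C$.
Every $y_k$ kills $z$. Expanding the brackets therefore gives
$\theta z=\gamma\psi z=z$.

On the other hand, let $v=x+\sum s_ky_k$ with $x\in L_w$ and, say,
$s_1\ne0$. The operator $\theta'=[y_2,\dots,[y_c,\psi]\dots]$
supercommutes with $x,y_2,\dots,y_c$. Hence
$\theta=s_1^{-1}[v,\theta']$, and $\theta$ is zero on $H(C,v)$. Since
reordering the $y_k$ changes $\theta$ only by a sign, this holds for
every $v\notin L_w$.

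The Fitting decomposition of $\theta$ in each degree writes $C$ as a
sum of two submodules. On one of them, $C'$, the map $\theta$ is
invertible, and on the other it is nilpotent in each degree. Since
$\theta z=z$, we have $C'\ne0$. For $v\notin L_w$ the map $\theta$ is
both invertible and zero on $H(C',v)$, so $H(C',v)=0$.
\end{proof}

\begin{theorem}\label{thm:linear}
Let $Q$ be admissible, and suppose that $(Q,d_v)$ is exact for general
$v$. Let $\beta\in\bigwedge^bQ^0\otimes S$ be homogeneous, and suppose
that for general $v$ the vector $\beta(v)$ spans the top exterior power
of $d_v(Q^{-1})$. Then the ideal $J\subset S$ generated by the
coordinates of $\beta$ has a linear free resolution.
\end{theorem}

\begin{proof}
Let $\Omega\subset V$ be the Zariski open set on which $Q$ is exact.
For $v\in\Omega$, the space $H(\Phi(Q),v)$ is a line in degree zero.
Hence $H_0(K(\Phi(Q)))$ has rank one over $S$, and the other homology
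modules are torsion.

Define $\epsilon:\Phi(Q)_0\otimes S\to\det Q^0\otimes S\cong S$ by
sending $\omega$ to the top component of $\omega\wedge\beta$. Its image
is $J$. By (\ref{eq:low}), the image of
$\wt d_v:\Phi(Q)_1\to\Phi(Q)_0$ is spanned by the elements
$d_vu\wedge\omega$ with $u\in Q^{-1}$, and the contractions
$\iota_{\lambda\circ d_v}\omega$ with $\lambda\in(Q^1)^*$. These are
killed by $\epsilon$, because $d_vu\wedge\beta(v)=0$ and
$\iota_{\lambda\circ d_v}\beta(v)=0$. So $\epsilon$ identifies $J$ with
$H_0(K(\Phi(Q)))$ modulo torsion.

For a direct summand $C$ of $\Phi(Q)$, the dimension of $H(C,v)$ is
constant on $\Omega$, by semicontinuity for $C$ and for a complement.
Call $C$ {\it essential} if this dimension is one. There is a minimal
essential summand. Indeed, put $C^{(-1)}=\Phi(Q)$, and let $C^{(q)}$ be
an essential summand of $C^{(q-1)}$ with $\dim C^{(q)}_q$ as small as
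possible. The sequence stabilizes in each degree. Its intersection $C$
is essential, and it is a summand of every $C^{(q)}$, the sum of the
later complements being a complement. An essential summand of $C$ must
contain $C^{(q)}_q=C_q$ for all $q$, so it equals $C$.

Let $T_q=H_q(K(C))$ for $q>0$, and let $T_0$ be the torsion submodule
of $H_0(K(C))$. Then $H_0(K(C))/T_0\cong J$. We will show that all
$T_q$ vanish, so that $K(C)$ is a linear resolution of $J$.

Suppose not. Among the points in the support of some $T_q$, choose $w$
with $\dim H(Q,w)$ minimal. Then all these supports lie in
$$
Z=\{\,v\ :\ \dim H(Q,v)\ge\dim H(Q,w)\,\}.
$$
Near $w$, the set $Z$ is the zero set of the entries of the minimal
model of $K(Q)$. By (A), these entries generate in $\wh S$ the ideal
of $L_w$. So each completion $T_q\otimes\wh S$ at $w$ is killed by a
power of that ideal.

Write $V=L_w\oplus N$. By Lemma \ref{lem:fock}(2), $L_w$ acts as zero
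on $H(C,w)$. Let $M$ be $H(C,w)$ regarded as an $N$-module, so that
$K(M)$ is a complex over $\Sym N^*$. By Lemmas \ref{lem:fock}(3) and
\ref{lem:summand}, the minimal model of $\wh K_w(C)$ is
$K(M)\otimes\wh S$. Homology and torsion submodules commute with these
flat extensions. Hence the higher homology modules of $K(M)$, and the
torsion of $H_0(K(M))$, have finite length and are not all zero. In
particular $N\ne0$.

By Lemma \ref{lem:torsion}, the product of a basis of $N$ is nonzero
on $H(C,w)$. Proposition \ref{prop:split} now gives a nonzero summand
of $C$ which is not essential. Its complement is a smaller essential
summand, a contradiction.
\end{proof}

\subsection{Minors of all sizes.}

Passing to cones turns arbitrary minors into the coordinates of a
single vector $\beta$.

\begin{corollary}\label{cor:sat}
Let $\phi_1,\dots,\phi_m$ be matrices of admissible $V$-modules, and
let $k_1,\dots,k_m\ge0$. Put $I=\prod_aI_{k_a}(\phi_a)$ and
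$k=\sum_ak_a$. If $f\in\m^k$ and $\m^nf\subset I$ for some $n$, then
$f\in I$.
\end{corollary}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. We may assume
that $f$ is homogeneous and that $I\ne0$. After shifts, $\phi_a$ is the
matrix $P_a^{-1}\to P_a^0$ of an admissible module $P_a$. Let
$p_a=\dim P_a^{-1}\ge k_a$.

Let $Q$ be the direct sum of the cones of the $P_a$, each formed with
its own variable $t_a$. By Lemma \ref{lem:closure} it is an admissible
$(V\oplus\C^m)$-module. Where all $t_a\ne0$ it is exact, and the image
of $Q^{-1}$ in $Q^0$ is the direct sum of the spaces
$\{\phi_au+t_aeu:u\in P_a^{-1}\}$. Let $\beta$ be the wedge product of
these vectors, as $u$ runs over bases of the $P_a^{-1}$. Its
coordinates have degree $p=\sum p_a$, and they generate
$$
J=\bigoplus_{b_1,\dots,b_m\ge0}t_1^{b_1}\cdots t_m^{b_m}
\prod_aI_{p_a-b_a}(\phi_a)\ \subset\ S[t_1,\dots,t_m].
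$$
By Theorem \ref{thm:linear}, $J$ has a linear resolution. It therefore
agrees with its saturation in degrees $\ge p$.

The element $h=f\prod_at_a^{p_a-k_a}$ has degree at least $p$, and
$\m^nh\subset J$. By induction $f\in\prod_{a'\ne a}I_{k_{a'}}(\phi_{a'})$
for each $a$, and so $t_a^{k_a}h\in J$. Thus $h$ lies in the saturation
of $J$, hence in $J$. This says that $f\in I$.
\end{proof}

\section{Applications.}

From now on $X$ is a connected compact K\"ahler manifold,
$\Gamma=\pi_1(X)$ and $V=H^1(X,\C)$. Near each $\rho\in\wh\Gamma$ we use
the coordinates $v\mapsto\rho\exp(v)$. Cup product makes
$H^*(X,\C_\rho)$ a $V$-module.

\subsection{Twisted cohomology of K\"ahler manifolds.}

We need three known results.

\begin{theorem}\label{thm:known}\mbox{}
\begin{description}
\item[\rm(1)] {\rm(\cite{GL,Ar,Si2,Wa}; see also \cite{PPS}.)} Each set
$\{\rho:\dim H^j(X,\C_\rho)\ge n\}$ is a finite union of rational
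planes $\tau\cdot f^*\wh{\pi_1(B)}$. Here $\tau$ has finite order, and
$f:X\to B$ is the Albanese map followed by the quotient by a complex
subtorus.
\item[\rm(2)] {\rm(Saito \cite{Sai}; see also \cite{PPS}.)} If
$f:Y\to B$ is a holomorphic map of compact K\"ahler manifolds, then
$Rf_*\C_Y$ is a finite direct sum of shifts of simple perverse sheaves.
\item[\rm(3)] {\rm(\cite[Theorem 1.1]{BSS}.)} If $\sP$ is a perverse
sheaf on a compact complex torus $B$, then
$H^j(B,\sP\otimes\C_\chi)=0$ for $j\ne0$ and all $\chi$ in a nonempty
Zariski open subset of $\wh{\pi_1(B)}$.
\end{description}
\end{theorem}

The following consequence of formality is also known (compare
\cite{GL,DPS2,BW}). We include the argument in the form we need. Let
$\sO$ be the ring of convergent power series at $0\in V$, and take
$G=\ab(\Gamma)$.

\begin{proposition}\label{prop:model}
At every $\rho\in\wh\Gamma$, the minimal model of $C^\bullet\otimes\sO$
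is $K(P)\otimes\sO$, where $P=H^*(X,\C_\rho)$.
\end{proposition}

\begin{proof}
Represent $V$ by harmonic forms, which are $\partial$- and
$\bar\partial$-closed. Let $(\mathcal A,D)$ be the de Rham complex of
$\C_\rho$. The complex $C^\bullet\otimes\wh S$ is quasi-isomorphic to
the complex of formal power series with coefficients in $\mathcal A$
and differential $D+\xi$. (The sign of $\xi$ depends on conventions and
does not affect the result.) A harmonic metric gives $D=D'+D''$. By
\cite[Lemmas 2.1 and 2.2]{Si1}, the maps
$$
(\mathcal A,D)\longleftarrow(\ker D',D'')\longrightarrow
(H(\mathcal A,D'),0)
$$
are quasi-isomorphisms. They commute with multiplication by $V$. So
they remain quasi-isomorphisms on power series after $\xi$ is added to
the differentials, as one sees from the $\m$-adic filtration. This
proves the claim over $\wh S$.

The chain maps $K(P)\otimes\sO\to C^\bullet\otimes\sO$ form a finite
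$\sO$-module, whose completion is the module of formal chain maps. So
one of them is congruent modulo $\m$ to a formal quasi-isomorphism. It
is a quasi-isomorphism by Nakayama's lemma.
\end{proof}

\begin{proposition}\label{prop:adm}
For every $\rho\in\wh\Gamma$, the $V$-module $P=H^*(X,\C_\rho)$ is
admissible.
\end{proposition}

\begin{proof}
Conditions (A) and (B) are unchanged when $w$ is rescaled, so we may
take $w$ small. Put $\rho'=\rho\exp(w)$. The quasi-isomorphism of
Proposition \ref{prop:model} holds on a neighborhood of $0$. So
$\wh K_w(P)$ has the same minimal model as the completion of
$C^\bullet$ at $\rho'$. The same proposition at $\rho'$ now gives (A),
together with an isomorphism of $V$-modules
$H(P,w)\cong H^*(X,\C_{\rho'})$.

Let $L=L_w$. It follows that near $\rho'$ the set
$$
\{\,\chi\ :\ \dim H^j(X,\C_\chi)\ge\dim H^j(X,\C_{\rho'})
\mbox{ for all }j\,\}
$$
is the image of a neighborhood of $0\in L$ under
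$v\mapsto\rho'\exp(v)$. The finite unions in Theorem
\ref{thm:known}(1) are closed under intersection. So
$\rho'\exp(L)=\tau\cdot f^*\wh{\pi_1(B)}$ for some $\tau$ and $f$ as
there, and $L=f^*H^1(B,\C)$. Since $w\in L$, we can write
$\rho=\tau\cdot f^*\chi_0$.

Apply Theorem \ref{thm:known}(2) to the finite covering of $X$ defined
by $\tau$, take the direct summand $Rf_*\C_\tau$, and twist by
$\chi_0$. This gives
$$
Rf_*\C_\rho\cong\bigoplus_\alpha\sP_\alpha\otimes M_\alpha ,
$$
where the $\sP_\alpha$ are pairwise nonisomorphic simple perverse
sheaves and the $M_\alpha$ are graded vector spaces. With
$P_\alpha=H^*(B,\sP_\alpha)$, we get an isomorphism of $L$-modules
$P\cong\bigoplus P_\alpha\otimes M_\alpha$.

For $x\in L$ and small $s\ne0$ we have
$$
\dim H^j(B,\sP_\alpha\otimes\C_{\exp(sx)})\le\dim H^j(P_\alpha,x).
$$
Indeed, the minimal model over $\C\{s\}$ which computes the left side
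has differential $\pm s\,d_x+O(s^2)$. When these inequalities are added
with multiplicities $\dim M_\alpha$, the result is an equality, by
Proposition \ref{prop:model}. So each of them is an equality. By
Theorem \ref{thm:known}(3), $H(P_\alpha,x)$ is then concentrated in
degree zero for general $x\in L$. Now $\dim H(P,x)$ is constant for
$x\in L$ near $w$. By semicontinuity so is each $\dim H^j(P_\alpha,x)$.
Hence $H(P_\alpha,w)$ is concentrated in degree zero.

Finally, the action of $v\in V$ on $P$ comes from a morphism
$Rf_*\C_\rho\to Rf_*\C_\rho[1]$. Consider one of its components
$\sP_\alpha[-a]\to\sP_{\alpha'}[-b][1]$. It induces a map of degree one
from a summand of $H(P,w)$ concentrated in degree $a$ to a summand
concentrated in degree $b$. This map is zero unless $b=a+1$. In that
case the component is a morphism of simple perverse sheaves. It is
therefore zero if $\alpha\ne\alpha'$, and a scalar if $\alpha=\alpha'$.
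So $\bar d_v\in R_w$, which proves (B).
\end{proof}

\subsection{Jump ideals in all degrees.}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $X$ be a connected compact K\"ahler manifold, and let
$\pi_1(X)\to G$ be an epimorphism onto an abelian group. Let
$\Delta_1,\dots,\Delta_m$ be block diagonal matrices whose blocks are
among the differentials $\delta^i$ of $C^\bullet$. For integers
$k_1,\dots,k_m$ put
$$
\nu(\rho)=\sum_a\max\{0,\ k_a-\rank\Delta_a(\rho)\}.
$$
Then in $\C[G]$
$$
I_{k_1}(\Delta_1)\cdots I_{k_m}(\Delta_m)
=\bigcap_{\rho\in\wh G}\m_\rho^{\nu(\rho)}
=\bigcap_T\p_T^{\nu(T)} .
$$
Here $T$ runs over the irreducible components of the sets
$\{\nu\ge n\}$, $n\ge1$, and $\nu(T)$ is the generic value of $\nu$ on
$T$. There are finitely many such $T$, and each is a rational plane.
\end{theorem}

\begin{proof}
Let $I$ be the product on the left. It lies in the first intersection,
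by Lemma \ref{lem:easy}. Conversely, let $f$ lie in that intersection,
and suppose that the zero set $Z$ of the ideal $(I:f)$ is nonempty.
Choose $\rho\in Z$ with $\sum_a\rank\Delta_a(\rho)$ maximal.

Near $\rho$ the variety $\wh G$ is parametrized by
$V'=\Hom(G,\C)\subset V$. By Proposition \ref{prop:model}, after
analytic changes of basis and up to zero rows and columns, $\Delta_a$
is the direct sum of an identity matrix of size $\rank\Delta_a(\rho)$
and a matrix $\phi_a$ of linear forms on $V'$. Write $V'=L\oplus N$,
where $L$ is the subspace on which all $\phi_a$ vanish. Let $x$ and $y$
be coordinates on $L$ and $N$. Then $I$ is generated near $\rho$ by
$$
I'=\prod_aI_{l_a}(\phi_a)\subset\C[y],\qquad
l_a=\max\{0,\ k_a-\rank\Delta_a(\rho)\}.
$$
By Proposition \ref{prop:adm} and Lemma \ref{lem:closure}, the $\phi_a$
are matrices of admissible $N$-modules.

At nearby points with $y\ne0$ the sum of the ranks is larger than at
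$\rho$, so these points are not in $Z$. Hence $(y)^nf\subset I$ near
$\rho$, for some $n$. At nearby points with $y=0$ the function $\nu$
equals $\nu(\rho)=\sum l_a$. Hence $f\in(y)^{\nu(\rho)}$. Expand
$f=\sum_{\mu,j}x^\mu f_{\mu,j}(y)$, with $f_{\mu,j}$ homogeneous of
degree $j$. Since $I'$ is homogeneous and involves only $y$, we have
$f_{\mu,j}\in(y)^{\nu(\rho)}$ and $(y)^nf_{\mu,j}\subset I'$. Corollary
\ref{cor:sat} gives $f_{\mu,j}\in I'$. So $f$ lies in the completion of
$I$ at $\rho$, and therefore in its localization. This contradicts
$\rho\in Z$, and proves the first equality.

The function $\nu$ is bounded and upper semicontinuous, and
$\nu(\rho)$ is determined by the numbers $\dim H^j(X,\C_\rho)$. So the
components $T$ are rational planes, by Theorem \ref{thm:known}(1).
Since $T$ is smooth, $\bigcap_{\rho\in T}\m_\rho^n=\p_T^n$ for all $n$.
This gives the second equality.
\end{proof}

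The case $m=1$, $\Delta_1=\delta^i$ is formula (\ref{eq:all}). The
{\it cohomology jump ideals} of \cite{BW} are
$J^i_k=I_{n_i-k+1}(\delta^{i-1}\oplus\delta^i)$, where $n_i$ is the
rank of $C^i$.

\begin{corollary}
For a compact K\"ahler manifold $X$ and all $i$ and $k$,
$$
J^i_k=\bigcap_\rho\m_\rho^{\,\dim H^i(X,\C_\rho)-k+1}.
$$
Every product of jump ideals is integrally closed.
\end{corollary}

\begin{proof}
The rank of $\delta^{i-1}\oplus\delta^i$ at $\rho$ is
$n_i-\dim H^i(X,\C_\rho)$. Powers of maximal ideals on a smooth variety
are integrally closed, and so are their intersections.
\end{proof}

\heading{Remark.} If $X$ is projective, Theorem \ref{thm:main} also
holds for $C^\bullet$ twisted by any semisimple complex local system,
except that the $T$ need not be torsion translates. The lemmas quoted
from \cite{Si1} cover this case. In the proof of Proposition
\ref{prop:adm}, one replaces Theorem \ref{thm:known}(1) by the same
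statement for constructible complexes on an abelian variety, with
$\tau$ arbitrary \cite{Sch}. One replaces (2) by the decomposition
theorem for semisimple local systems \cite{Sab}.

\subsection{The binomial criterion for Alexander ideals.}

Taking $\Delta_1=\delta^1$ in Theorem \ref{thm:main} gives the
following, which is formula (\ref{eq:group}).

\begin{corollary}\label{cor:group}
If $\Gamma$ is K\"ahler, then for every $i$
$$
E_i(\Gamma)=\bigcap_{\rho\in\wh\Gamma}\m_\rho^{z(\rho)-i}
=\bigcap_T\p_T^{z(T)-i},
$$
where $T$ runs over the components of the strata $V_j(\Gamma)$ with
$j\ge i$, and $z(T)$ is the generic value of $z$ on $T$.
\end{corollary}

\heading{Example.} Let $\Gamma_g=\langle x_1,\dots,x_{2g}:R_g\rangle$
be the surface group of genus $g$, with its standard relation. For
$\Gamma=\Gamma_g\times\Gamma_h$ with $g,h\ge2$, let $T_1$ and $T_2$ be
the character tori of the factors. The K\"unneth formula computes $z$,
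and we get
$$
E_1(\Gamma)=\p_{T_1}^{2g-2}\cap\p_{T_2}^{2h-2}\cap\m_1^{2g+2h-1}.
$$
So arbitrarily high powers do occur.

\heading{Example.} Compactness is needed. The Heisenberg group has
generators $x_1,x_2$ and relations $[x_1,c]$, $[x_2,c]$, where
$c=[x_1,x_2]$. It is the fundamental group of a quasi-projective
surface, the complement of the zero section in a line bundle of degree
one on an elliptic curve. Its Fox derivatives are
$D([x_j,c])=(t_j-1)D(c)$, so $E_1=\m_1^2$. The formula of Corollary
\ref{cor:group} would give $\m_1$.

\medskip

We end with the groups of \cite[Proposition 4.3.4]{Hi}. Let $g\ge2$ and
$s\ge1$, and let
\begin{equation}\label{eq:family}
\Gamma=\langle x_1,\dots,x_{2g}:S_1,\dots,S_s\rangle,\qquad
S_i=\prod_{l=1}^{k_i}u_{i,l}R_gu_{i,l}^{-1},\quad k_i\ge1 .
\end{equation}
Put $p_i=\sum_l\ab(u_{i,l})$, and let
$\fa=(p_1,\dots,p_s)\subset\C[t_1^{\pm1},\dots,t_{2g}^{\pm1}]$.
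Hironaka showed that if $\Gamma$ is K\"ahler, then the components of
the zero set of $\fa$ are defined by binomials.

\begin{proposition}\label{prop:family}
An ideal occurs as $\fa$ for some K\"ahler group of the form
{\rm(\ref{eq:family})} if and only if it is the radical ideal of a
finite Galois stable set $\Sigma$ of torsion characters, each of order
at least three.
\end{proposition}

\begin{proof}
Let $\Gamma=\pi_1(X)$ be K\"ahler, and let $\Sigma$ be the zero set of
$\fa$. It is Galois stable, and $1\notin\Sigma$ because $p_i(1)=k_i$.
We have $D(S_i)=p_iD(R_g)$, and the entries of $D(R_g)$ generate
$\m_1$. So $E_{2g-1}(\Gamma)=\fa\m_1$. As $z\le2g$, this ideal is
radical by Corollary \ref{cor:group}. Hence $\fa$ is radical.

The group $\Gamma$ maps onto $\Gamma_g$, and $\ab(\Gamma)=\Z^{2g}$. By
the Siu--Beauville theorem \cite[Appendix]{Cat}, $X$ fibers with
connected fibers over a curve of genus at least $g$, hence exactly $g$.
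Then $\Gamma$ maps onto the orbifold group of the fibration with
finitely generated kernel $N$ \cite[\S4]{De}. Every character comes
from the curve, so for $\rho\ne1$ the orbifold group has
$\dim H^1=2g-2$. For $\rho\in\Sigma$ we have
$\dim H^1(\Gamma,\C_\rho)=2g-1$. By inflation and restriction, $\rho$
then occurs in the finite dimensional representation $H_1(N,\C)$. So
$\Sigma$ is finite, and it consists of torsion points by Theorem
\ref{thm:known}(1). A character of order two has even $\dim H^1$, by
Hodge symmetry, so it is not in $\Sigma$.

Conversely, let $\Sigma$ be as stated. Let $\Sigma'$ contain one
character from each conjugate pair. The image $M$ of $\Z[\Z^{2g}]$ in
$W=\C^{\Sigma'}$ is an order in a product of cyclotomic fields, and so
is a lattice. The free group $F_{2g}$ acts unitarily on $W$. Since
$D(R_g)(\rho)\ne0$ for $\rho\ne1$, there is a crossed homomorphism
$F_{2g}\to W$ sending $R_g$ to $1\in M$. It defines an affine action on
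$W$. Let $F_{2g}$ also act on the upper half plane $\mathbb H$ through
a uniformization by $\Gamma_g$.

An element $S$ of the normal closure of $R_g$ has $D(S)=p(S)D(R_g)$,
where $p$ is a homomorphism onto $\Z[\Z^{2g}]$. It acts trivially on
$\mathbb H$, and on $W$ as translation by the image of $p(S)$ in $M$.
So the image $\Gamma$ of $F_{2g}$ in the automorphisms of
$\mathbb H\times W$ is an extension of $\Gamma_g$ by $M$. It acts
freely, properly and cocompactly by holomorphic isometries. Thus
$\Gamma$ is K\"ahler. It is defined by finitely many products of
conjugates of $R_g^{\pm1}$, whose images under $p$ generate the kernel
of $\Z[\Z^{2g}]\to M$. Over $\C$ they generate the ideal of $\Sigma$.

It remains to remove the inverses. Take a finite quotient of $\Z^{2g}$
through which all $\rho\in\Sigma$ factor, and words $u_1=1,u_2,\dots$
representing its elements. The product $S_0=\prod_lu_lR_gu_l^{-1}$ is
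trivial in $\Gamma$, since $\sum_l\rho(u_l)=0$ for $\rho\in\Sigma$. Add
the relation $S_0$, and use it to rewrite $R_g^{-1}$ as a product of
conjugates of $R_g$. The presentation now has the form
(\ref{eq:family}).
\end{proof}

\heading{Example.} In (\ref{eq:family}) choose the words $u_{i,l}$ so
that
$$
p_1=(1+t_1+t_1^2)^2,\qquad p_j=t_j+t_1+t_1^2\quad(2\le j\le2g).
$$
The zero set of $\fa$ consists of the two points
$(e^{\pm2\pi i/3},1,\dots,1)$. The strata of a group of the form
(\ref{eq:family}) depend only on this zero set. So by Proposition
\ref{prop:family}, $\Gamma$ has exactly the same Alexander
stratification as a K\"ahler group. But $\fa$ is not radical, and
$\Gamma$ is not K\"ahler.

\end{document}
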